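\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\e}{\eta}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\leg}{\Lambda}
\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Generating Family Geography via Local Moves]{The Geography of Generating Family Homology via Local Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgeois, Sabloff, and Traynor proved that every Laurent polynomial allowed by duality is the Poincar\'e polynomial of the generating family cohomology of a connected Legendrian submanifold of a $1$-jet space. A short proof is given here using only elementary Morse theory. An explicit cubic family realizes the manifold classes, and each pair of dual classes is then added by a small perturbation at a crossing of the front. The argument is the same in all degrees and in all dimensions $n \geq 1$.
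\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Generating family cohomology is a Morse-theoretic invariant of Legendrian submanifolds \cite{fr, st, traynor} that is closely related to linearized contact homology. Its geography, that is, the set of values it takes, was determined by Bourgeois, Sabloff, and Traynor \cite{bst} as an application of their constructions of Lagrangian cobordisms.

This paper proves their realization theorem without cobordisms. We write down one generating family for a connected Legendrian and then change it by compactly supported perturbations. The Legendrian stays connected throughout, so no surgery is required.

\subsection{Constructions}

The proof consists of three constructions:
\begin{description}
\item[Doubling (see Lemma~\ref{lem:mfld})] A cubic family generates the double of a domain $D \subset \rr^n$, and its homology is that of $(D, \partial D)$.
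\item[Rotation (see Lemma~\ref{lem:rotation})] A local deformation gives a fiber critical point any desired Morse index without changing its critical value.
\item[Clasping (see Lemma~\ref{lem:clasp})] Where two sheets of the front cross with index difference $a$, pushing a small disk of one through the other adds one class in degree $a$ and one in degree $n-1-a$.
\end{description}

Each has antecedents. Doubling by a cubic term is a standard device (see \cite{acgk}, for example). Tanaka and Traynor \cite{tt} compute the invariant of a cubic family over a closed base, and our answer is the one predicted by the filling isomorphism of \cite[Theorem 1.5]{st}. Rotation does the job that the first Reidemeister move does in \cite{bst}, and its proof is in the spirit of local flexibility arguments such as \cite{bh}. Pushing one sheet through another underlies the stabilizations of \cite{ees} and the clasp moves of \cite{pr, strakos}; the related effect of double points of fillings on generating family cohomology is studied in \cite{pezzimenti}. Our main observation is that when the push is small and is made at a crossing, no cancellation in homology can occur.

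\subsection{Application to Geography}

Let $M$ be a closed $n$-manifold or $\rr^n$. Fix a coefficient field, and write $\Gamma_f(t)$ for the Poincar\'e polynomial of the generating family cohomology of $f$.

\begin{ques}
Which Laurent polynomials equal $\Gamma_f(t)$ for a linear-at-infinity generating family $f$ of a connected Legendrian submanifold of $J^1M$?
\end{ques}

The candidates singled out in \cite{bst}, there called \dfn{compatible with duality} and in \dfn{connected form}, are the polynomials
\begin{equation} \label{eq:poly}
P(t) = t^n + \sum_{k=1}^{n-1} q_k t^k + p(t) + t^{n-1}p(t^{-1}),
\end{equation}
where the $q_k$ and the coefficients of the Laurent polynomial $p$ are nonnegative integers. All of them occur:

\begin{thm} \label{thm:geography}
Let $n \geq 1$. For every $P(t)$ of the form \eqref{eq:poly}, some closed, connected, embedded Legendrian submanifold of $J^1M$ has a linear-at-infinity generating family $f$ with $\Gamma_f(t) = P(t)$.
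\end{thm}

For $n \geq 2$, this is \cite[Theorem 1.2]{bst}. The case of knots goes back to Melvin and Shrestha \cite{ms}, by way of the comparison with contact homology due to Fuchs and Rutherford \cite{fr}. Related geography problems for contact homology are treated in \cite{bc, bg}.

We keep from \cite{bst} the idea of treating the $q_k$ and $p$ separately. The proof given there builds Hopf links by spinning and makes them connected by Lagrangian handle attachment. It computes the result using the persistence of generating families under isotopy, the cobordism exact sequence of \cite{st}, and a duality theorem with a fundamental class. None of these tools is used below. Beyond transversality and basic algebraic topology, we need only the Morse theory of sublevel sets \cite[\S3]{milnor:morse} and the birth of a pair of critical points \cite[Lemma 8.2]{milnor:h}. We do not reprove the other results of \cite{bst}, such as the necessity of \eqref{eq:poly} or the existence of Lagrangian fillings.

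\subsection*{Plan of the Paper}

Section~\ref{sec:background} fixes notation and records a stability lemma. Doubling and rotation are carried out in Section~\ref{sec:basic}, and clasping in Section~\ref{sec:clasp}. Section~\ref{sec:geography} combines them to prove Theorem~\ref{thm:geography}.

\section{Background Notions}
\label{sec:background}

The material in this section is standard; compare \cite{fr, st}.

\subsection{Generating Families}

A smooth function $f(x,\e)$ on $M \times \rr^N$ is a \dfn{generating family} if $0$ is a regular value of $\partial_\e f$. On the \dfn{fiber critical set} $\Sigma_f = \{\partial_\e f = 0\}$, the map $j_f = (x, \partial_x f, f)$ is then a Legendrian immersion into $J^1M$. The family is \dfn{linear-at-infinity} if it agrees with a nonzero linear function of $\e$ outside a compact set.

\begin{defn}
A generating family $f$ is \dfn{admissible} if it is linear-at-infinity and $j_f$ is injective, so that $\leg_f = j_f(\Sigma_f)$ is a closed embedded Legendrian. A \dfn{deformation} is a smooth path $f_s$, $s \in [0,1]$, of admissible families that agree outside a fixed compact set.
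\end{defn}

Transversality and embeddedness are open conditions. Hence adding to an admissible family a sufficiently $C^2$-small function, supported in a given compact set, is the result of a deformation.

\begin{defn}
A \dfn{crossing} of $f$ over $x_* \in M$ is an ordered pair $(\e_0, \e_1)$ of distinct nondegenerate critical points of $f(x_*, \cdot)$ with the same critical value. Its \dfn{degree} is the Morse index of $\e_1$ minus that of $\e_0$.
\end{defn}

\subsection{Generating Family Cohomology}

Put $X = M \times \rr^N \times \rr^N$. The \dfn{difference function} of $f$ is
\[
\delta: X \to \rr, \qquad \delta(x,\e,\te) = f(x,\te) - f(x,\e),
\]
and we write $\delta^c = \{\delta \leq c\}$. A point $(x,\e,\te)$ is critical exactly when $(x,\e)$ and $(x,\te)$ lie in $\Sigma_f$ and give the same value of $\partial_x f$. Thus $j_f$ is injective if and only if the critical set at level $0$ is
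\[
\Delta_f = \{(x,\e,\e) : (x,\e) \in \Sigma_f\}.
\]
For admissible $f$, the positive critical values are the lengths of the Reeb chords of $\leg_f$. With $0 < \epsilon < \omega$ chosen so that they all lie in $(\epsilon, \omega)$, the \dfn{generating family cohomology} is $GH^k(f) = H^{k+N+1}(\delta^\omega, \delta^\epsilon)$. It has finite total dimension, and $\Gamma_f(t) = \sum_k \dim GH^k(f)\, t^k$.

The gradient of $\delta$ is bounded, and it is bounded away from zero outside a compact set, so Morse theory applies as on a closed manifold. Moreover, $\Delta_f$ is a Morse--Bott critical submanifold. Indeed,
\[
\delta = \langle \te - \e, F \rangle, \qquad F = \int_0^1 \partial_\e f\big(x, \e + s(\te - \e)\big)\, ds,
\]
and the $2N$ components of $\te - \e$ and $F$ cut out $\Delta_f$ transversally. The negative gradient flow therefore deformation retracts $\delta^c$ onto $\delta^0$ whenever $(0,c]$ contains no critical value. It also retracts $X$ onto $\delta^\omega$. Since we work over a field,
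\begin{equation} \label{eq:gamma}
\Gamma_f(t) = \sum_k \dim H_{k+N+1}(X, \delta^0)\, t^k.
\end{equation}
This formula is unaffected by fiber-preserving changes of coordinates on $M \times \rr^N$.

The next lemma is the usual argument with nested sublevel sets, as in the Critical Non-Crossing Lemma of \cite{st}.

\begin{lem}[Stability Lemma] \label{lem:stability} \hfill
\begin{enumerate}
\item Let $\delta$ and $\delta_1$ be the difference functions of admissible families on $M \times \rr^N$, with $|\delta_1 - \delta| \leq \theta$. Suppose that $\delta$ has no critical value in $(0,4\theta]$ and that $\delta_1$ has none in $[2\theta, 4\theta]$. Then inclusion induces an isomorphism $H_*(X,\delta^0) \to H_*(X, \delta_1^{2\theta})$.
\item A deformation preserves $\Gamma_f$ and the diffeomorphism type of $\leg_f$.
\end{enumerate}
\end{lem}

\begin{proof}
In the chain $\delta^0 \subset \delta_1^{2\theta} \subset \delta^{3\theta} \subset \delta_1^{4\theta}$, the composite of any two consecutive inclusions is a homotopy equivalence. Hence all three inclusions are isomorphisms on homology, which gives (1).

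A deformation yields an isotopy of closed Legendrians. These are nowhere tangent to the Reeb direction, so the lengths of their Reeb chords all exceed some $4\theta > 0$. By (1) and \eqref{eq:gamma}, $\Gamma_{f_s}$ is locally constant in $s$.
\end{proof}

\section{Basic Constructions}
\label{sec:basic}

In this section, we construct the family from which the proof starts, and we show how to adjust the degree of a crossing.

\subsection{Doubling a Domain}

\begin{lem}[Doubling Lemma] \label{lem:mfld}
Let $D$ be a nonempty compact domain with smooth boundary in a chart $\rr^n \subset M$, and let $N \geq 1$. There is an admissible family $f$ on $M \times \rr^N$ with a crossing, such that $\leg_f$ is diffeomorphic to the double of $D$ and
\[
\Gamma_f(t) = \sum_k \dim H_k(D, \partial D)\, t^k.
\]
\end{lem}

\begin{proof}
Choose a smooth $G: M \to (-1,\infty)$ with $0$ as a regular value and $D = \{G \leq 0\}$. Write $\e = (w,y) \in \rr \times \rr^{N-1}$, and set
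\[
f(x,w,y) = w^3 + G(x)\, w + |y|^2.
\]
The set $\Sigma_f = \{3w^2 + G = 0,\ y = 0\}$ is cut out transversally and is the double of $D$. On it we have $f = -2w^3$, so $j_f$ is injective.

We first find fiber coordinates in which $f$ is linear-at-infinity. Put $\hat y = e^{-w/2} y$. Choose a compactly supported $\gamma(x,\hat y) \in [0,1]$ equal to $1$ on $D \times \{|\hat y| \leq 2\}$, and a compactly supported $\beta(w)$ with $|\beta'| \leq 1$ and with $\beta' = 1$ on $[-1,1]$. In the coordinates $(x,w,\hat y)$, the function $\hat w = f + \gamma\beta$ satisfies
\[
\partial_w \hat w = 3w^2 + G + e^w |\hat y|^2 + \gamma \beta' > 0.
\]
Indeed, for $|w| \geq 1$ the sum exceeds $3-1-1$, while for $|w| \leq 1$ we have $G > 0$, or $e^w|\hat y|^2 > 1$, or $\gamma\beta' = 1$. Since $\hat w \to \pm\infty$ as $w \to \pm\infty$, the functions $(\hat w, \hat y)$ are global fiber coordinates. Outside a compact set $f = \hat w$, so in these coordinates $f$ is admissible.

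Next, we evaluate \eqref{eq:gamma} in the original coordinates. With $u = \frac12(\tilde w - w)$ and $v = \frac{\sqrt3}{2}(\tilde w + w)$, we have
\[
\delta = 2u\big(u^2 + v^2 + G(x)\big) + |\tilde y|^2 - |y|^2.
\]
Shrinking $\tilde y$ retracts $(X,\delta^0)$ onto its intersection $(X_0, A)$ with $\{\tilde y = 0\}$. The set $X_0 \setminus A$ misses $\{u=0\}$, so it splits into open sets $W_+$ and $W_-$ according to the sign of $u$. For $u>0$, the function $\delta/u$ increases strictly to $+\infty$ with $u$. Hence $W_+ = \{u > \rho(x,v,y)\}$ for a continuous $\rho \geq 0$, and $X_0$ deformation retracts onto $\{u \leq \rho\} = A \cup W_-$. The other piece,
\[
W_- = \big\{u < 0, \quad u^2 + v^2 < -G(x), \quad |y|^2 < 2u(u^2+v^2+G(x))\big\},
\]
is relatively compact. Rescaling $y$ and $(u,v)$ shows that it is homeomorphic to $\Int D \times \rr^{N+1}$. Its one-point compactification $(A \cup W_-)/A$ is therefore the $(N+1)$-fold suspension of $D/\partial D$. As $A$ and $A \cup W_-$ are neighborhood retracts in $X$, we obtain $H_{k+N+1}(X,\delta^0) \cong H_k(D,\partial D)$.

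Finally, we create a crossing over a point $x_* \in \partial D$, where $f = w^3 + |y|^2$. Choose a compactly supported $h(w)$ so that $w^3 + h(w)$ has two nondegenerate critical points with equal values. Add to $f$ the function $r^3 h(w/r)$, multiplied by a fixed cutoff in $(x,y)$ that equals $1$ near $(x_*,0)$. The result has a crossing over $x_*$. The added term has $C^2$ norm $O(r)$, so Lemma~\ref{lem:stability}(2) applies for small $r > 0$.
\end{proof}

\subsection{Rotating a Sheet}

\begin{lem}[Rotation Lemma] \label{lem:rotation}
Let $f$ be admissible, let $\sigma = (x_*, \e_*) \in \Sigma_f$, and let $0 \leq i \leq N$. There is a deformation of $f$, supported in any given neighborhood of $\sigma$ and fixing the value at $\sigma$, after which $\e_*$ is a nondegenerate critical point of $f(x_*,\cdot)$ of index $i$.
\end{lem}

\begin{proof}
Use coordinates $\xi = (x,\e) \in \rr^{n+N}$ centered at $\sigma$. Call a symmetric matrix $H$ of size $n+N$ \dfn{regular} if its last $N$ columns are independent, or equivalently if the map $L_H(\xi) = (x, H\xi)$ is injective. By symmetry, $\partial_\e f$ is a submersion exactly where $\Hess f$ is regular.

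A non-regular matrix kills a line in $\{0\} \times \rr^N$. Each line imposes $n+N$ independent conditions, and the lines form a family of dimension $N-1$. So the non-regular matrices have codimension at least $n+1 \geq 2$. We may therefore join $\Hess f(\sigma)$, by a path of regular matrices, to a matrix whose $\e\e$-block is nondegenerate of index $i$.

Choose $c>0$ so that $|L_H \xi| \geq 3c|\xi|$ for every $H$ on the path. Fix a cutoff $\beta(\xi)$ that is supported in the unit ball and equals $1$ near $0$. Subdivide the path so finely that, for each increment $K$, the function $h(\xi) = \frac12 \beta(\xi) \langle K\xi, \xi \rangle$ satisfies $\|\Hess h\| \leq c$ everywhere. The subdivision depends only on the path and on $\beta$. It thus suffices to perform one step: given an admissible $f$ whose Hessian at $\sigma$ is a subdivision point $H$, we change this Hessian to $H+K$ while fixing the $1$-jet at $\sigma$.

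Take an open ball $B$ about $\sigma$ on which $\|\Hess f - H\| \leq c$. For small $r>0$, set
\[
f_s(\xi) = f(\xi) + s\, r^2 h(\xi/r), \qquad s \in [0,1].
\]
Then $f_1$ has the required $2$-jet at $\sigma$. On $B$, the derivative of the map $\xi \mapsto (x, \nabla f_s(\xi))$ is within $2c$ of $L_H$. Since $B$ is convex, this map is an injective immersion on $B$. It follows that $f_s$ is a generating family and that $j_{f_s}$ is injective on $\Sigma_{f_s} \cap B$.

Nothing has changed outside the ball $\{|\xi| \leq r\}$. The part of $\Sigma_{f_s}$ inside that ball is mapped to within $O(r)$ of $j_f(\sigma)$, so for small $r$ its image misses the compact set $j_f(\Sigma_f \setminus B)$. Hence every $j_{f_s}$ is injective, and $f_s$ is a deformation.
\end{proof}

\begin{ex}
For $n = N = 1$, the forms $\e^2 \cos\tau + x\e \sin\tau$, with $\tau \in [0,\pi]$, have regular Hessians. They turn a fiberwise minimum into a fiberwise maximum, as in the first Reidemeister move.
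\end{ex}

\section{Adding a Clasp}
\label{sec:clasp}

In this section, we create a pair of dual classes by a perturbation that is $C^0$-small and leaves the fiber critical set in place.

\begin{lem}[Clasp Lemma] \label{lem:clasp}
Suppose that an admissible family $f$ has a crossing of degree $a$. Then there is an admissible family $f'$ on the same domain, again with a crossing, such that $\leg_{f'}$ is diffeomorphic to $\leg_f$ and
\[
\Gamma_{f'}(t) = \Gamma_f(t) + t^a + t^{n-1-a}.
\]
\end{lem}

The proof occupies the rest of the section. We isolate the crossing, perturb one of its sheets, list the new short Reeb chords, and check that they cancel nothing.

\subsection{Isolating the Crossing}

Let $(\e_0,\e_1)$ be the crossing, over $x_*$. Add to $f$ a small multiple of a cutoff that is $1$ near $(x_*,\e_0)$ and $(x_*,\e_1)$ and is $0$ near all other points of $\Sigma_f$ over $x_*$. This deformation keeps the critical points of $f(x_*,\cdot)$ and changes only the common value of $\e_0$ and $\e_1$. By Sard's theorem, we may thus assume that no other critical point of $f(x_*,\cdot)$ has that value.

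Over a small neighborhood $U$ of $x_*$, the two points extend to sheets $\e_0(x)$ and $\e_1(x)$ of nondegenerate fiber critical points, with critical values $z_0(x)$ and $z_1(x)$. Injectivity of $j_f$ gives $d(z_1 - z_0) \neq 0$ at $x_*$. Choose coordinates $(x_1, \dots, x_n)$ centered at $x_*$ in which
\[
z_1 - z_0 = x_1.
\]
Let $\chi: \rr^N \to [0,1]$ be compactly supported, equal to $1$ near $\e_1$, and equal to $0$ near every other critical point of $f(x_*,\cdot)$. By compactness of $\Sigma_f$, we can shrink $U$ and choose $\theta>0$ so that:
\begin{enumerate}
\item[(a)] $|\partial_\e f| \geq \theta$ on $U \times \supp d\chi$, while $\chi$ is $1$ on the sheet $\e_1$ and $0$ on the rest of $\Sigma_f$ over $U$;
\item[(b)] $|f - z_1| > 5\theta$ at the points of $\Sigma_f$ over $U$ that lie on neither sheet; and
\item[(c)] $|\delta| > 4\theta$ at every critical point of $\delta$ outside $\Delta_f$.
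\end{enumerate}

\subsection{Perturbing One Sheet}

There is a smooth function $\phi: \rr^n \to \rr$ that equals $x_1$ outside a compact set and has exactly two critical points, nondegenerate of indices $0$ and $1$, the first having the smaller value \cite[Lemma 8.2]{milnor:h}. Replacing $\phi$ by $\phi(x_1 + b, x_2, \dots, x_n) - b$ for a suitable $b$, we arrange that the two critical values are $-\mu$ and $\mu$, with $\mu > 0$. Set
\[
\phi_r(x) = r\phi(x/r), \qquad \psi_r = \phi_r - x_1, \qquad f_r(x,\e) = f(x,\e) + \psi_r(x)\chi(\e).
\]
We show that $f' = f_r$ works for all sufficiently small $r>0$.

The function $\psi_r$ is uniformly $O(r)$, and its support shrinks to $x_*$. By (a), for small $r$ the map $\partial_\e f_r = \partial_\e f + \psi_r\, d\chi$ has the same zeros as $\partial_\e f$ and agrees with $\partial_\e f$ near them. So $f_r$ is a linear-at-infinity generating family with $\Sigma_{f_r} = \Sigma_f$. The heights of the two sheets now differ by $\phi_r$, so $f_r$ has a crossing over each zero of $\phi_r$ in $U$. The difference function of $f_r$ is
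\[
\delta_r = \delta + \psi_r(x)\big(\chi(\te) - \chi(\e)\big).
\]
By (a), $\chi$ is locally constant near $\Sigma_f$ over $U$. Consequently,
\begin{equation} \label{eq:V}
\delta_r = \delta \text{ on an open neighborhood $V$ of $\Delta_f$ independent of $r$.}
\end{equation}
We take $r$ small enough that $|\delta_r - \delta| \leq \theta$ and $r\mu < \theta$.

\subsection{Finding the Short Reeb Chords}

Let $(x,\e,\te)$ be a critical point of $\delta_r$ with $\e \neq \te$ and $|\delta_r| \leq 4\theta$. Both $(x,\e)$ and $(x,\te)$ lie in $\Sigma_f$. One of them must lie on the sheet $\e_1$ over $U$, since otherwise $\delta_r = \delta$ nearby, contrary to (c). By (b), the other lies on the sheet $\e_0$.

For $x \in U$, the function $\delta_r(x,\cdot,\cdot)$ has nondegenerate critical points at the two possible pairs:
\[
\begin{array}{c|c|c}
(\e,\te) & \text{index in the fiber} & \text{value} \\ \hline
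(\e_0(x),\e_1(x)) & N+a & \phi_r(x) \\
(\e_1(x),\e_0(x)) & N-a & -\phi_r(x)
\end{array}
\]
Such a point is critical for $\delta_r$ exactly when $x$ is critical for $\phi_r$. It is then nondegenerate, and its index is the index in the fiber plus the index of $\pm\phi_r$ at $x$. The critical values so obtained are $\pm r\mu \neq 0$, so $f_r$ is admissible.

Exactly two critical points of $\delta_r$ thus have values in $(0,4\theta]$. One lies over the index $1$ point of $\phi_r$ and has index $N+a+1$. The other lies over the minimum of $\phi_r$ and has index $N-a+n$. Both have the value $r\mu$, so their cells are attached simultaneously \cite[Remark 3.3]{milnor:morse}, and
\begin{equation} \label{eq:short}
\sum_k \dim H_{k+N+1}(\delta_r^{2\theta}, \delta_r^0)\, t^k = t^a + t^{n-1-a}.
\end{equation}

\subsection{Computing the Homology}

Choose finitely many relative cycles whose classes span $H_*(X,\delta^0)$, and move them by the negative gradient flow of $\delta$ for unit time. Their boundaries then lie in a compact set
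\[
C \subset \{\delta < 0\} \cup \Delta_f
\]
that does not depend on $r$. On $C \cap V$, we have $\delta_r = \delta \leq 0$ by \eqref{eq:V}. On the compact set $C \setminus V$, the function $\delta$ is negative, and hence so is $\delta_r$ for small $r$. The chosen cycles are therefore also relative cycles of $(X,\delta_r^0)$.

By Lemma~\ref{lem:stability}(1), inclusion gives $H_*(X,\delta^0) \cong H_*(X,\delta_r^{2\theta})$, so these cycles span $H_*(X,\delta_r^{2\theta})$. It follows that $H_*(X,\delta_r^0) \to H_*(X,\delta_r^{2\theta})$ is onto in every degree. The long exact sequence of the triple $(X, \delta_r^{2\theta}, \delta_r^0)$ thus reduces to
\begin{equation} \label{eq:ses}
0 \to H_*(\delta_r^{2\theta},\delta_r^0) \to H_*(X,\delta_r^0) \to H_*(X,\delta^0) \to 0.
\end{equation}
Together with \eqref{eq:gamma} and \eqref{eq:short}, this proves Lemma~\ref{lem:clasp}. \qed

\section{Legendrian Geography}
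\label{sec:geography}

\begin{proof}[Proof of Theorem~\ref{thm:geography}]
Write $p(t) = t^{a_1} + \dots + t^{a_m}$, with repetitions allowed and $m \geq 0$. Fix $N \geq 1$ with $N \geq |a_j|$ for all $j$.

Let $D \subset \rr^n$ be the boundary connected sum of a ball with $q_k$ tubular neighborhoods of round $(n-k)$-spheres, for each $k = 1, \dots, n-1$. Then $D$ is connected and is homotopy equivalent to the wedge of these spheres. Since $H_k(D,\partial D) \cong H^{n-k}(D)$, Lemma~\ref{lem:mfld} gives an admissible family $f$ on $M \times \rr^N$ with a crossing, such that $\leg_f$ is connected and
\[
\Gamma_f(t) = t^n + \sum_{k=1}^{n-1} q_k t^k.
\]

Now repeat the following for $j = 1, \dots, m$. Apply Lemma~\ref{lem:rotation} at the two points of a crossing, in disjoint neighborhoods, to make its degree $a_j$. By Lemma~\ref{lem:stability}(2), this leaves $\Gamma_f$ unchanged. Then apply Lemma~\ref{lem:clasp}, which adds $t^{a_j} + t^{n-1-a_j}$ to $\Gamma_f$ and leaves a crossing for the next round. Neither move changes the diffeomorphism type of $\leg_f$. After $m$ rounds, $\leg_f$ is still connected and $\Gamma_f(t) = P(t)$.
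\end{proof}

\begin{rem}
The Legendrian obtained is diffeomorphic to the double of $D$, so it is a sphere when all the $q_k$ vanish. The proof may also be run with coefficients in $\zz$. The groups $H_*(D,\partial D;\zz)$ are free, and so, inductively, each sequence \eqref{eq:ses} is a split sequence of free groups. A single family $f$ therefore realizes $P(t)$ over all fields at once.
\end{rem}

\begin{thebibliography}{99}

\bibitem{acgk} M. Abouzaid, S. Courte, S. Guillermou, and T. Kragh, \emph{Twisted generating functions and the nearby Lagrangian conjecture}, arXiv:2011.13178.

\bibitem{bh} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415.

\bibitem{bc} F. Bourgeois and S. Connolly, \emph{On torsion in (bi)linearized Legendrian contact homology in dimension 3}, arXiv:2510.22360.

\bibitem{bg} F. Bourgeois and D. Galant, \emph{Geography of bilinearized Legendrian contact homology}, Algebr. Geom. Topol. \textbf{24} (2024), 3571--3604.

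\bibitem{bst} F. Bourgeois, J. M. Sabloff, and L. Traynor, \emph{Lagrangian cobordisms via generating families: constructions and geography}, Algebr. Geom. Topol. \textbf{15} (2015), 2439--2477; arXiv:1409.3152.

\bibitem{ees} T. Ekholm, J. Etnyre, and M. Sullivan, \emph{Non-isotopic Legendrian submanifolds in $\rr^{2n+1}$}, J. Differential Geom. \textbf{71} (2005), 85--128.

\bibitem{fr} D. Fuchs and D. Rutherford, \emph{Generating families and Legendrian contact homology in the standard contact space}, J. Topol. \textbf{4} (2011), 190--226.

\bibitem{ms} P. Melvin and S. Shrestha, \emph{The nonuniqueness of Chekanov polynomials of Legendrian knots}, Geom. Topol. \textbf{9} (2005), 1221--1252.

\bibitem{milnor:morse} J. Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem{milnor:h} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

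\bibitem{pr} Y. Pan and D. Rutherford, \emph{Functorial LCH for immersed Lagrangian cobordisms}, arXiv:1905.08730.

\bibitem{pezzimenti} S. Pezzimenti, \emph{Immersed Lagrangian fillings of Legendrian submanifolds via generating families}, Ph.D. thesis, Bryn Mawr College, 2018.

\bibitem{st} J. M. Sabloff and L. Traynor, \emph{Obstructions to Lagrangian cobordisms between Legendrians via generating families}, Algebr. Geom. Topol. \textbf{13} (2013), 2733--2797; arXiv:1109.5660.

\bibitem{strakos} F. Strako\v{s}, \emph{Floor-crossing for Legendrian clasp move}, arXiv:2609.01381.

\bibitem{tt} H. L. Tanaka and L. Traynor, \emph{A stable homotopy invariant for Legendrians with generating families}, arXiv:2408.01587.

\bibitem{traynor} L. Traynor, \emph{Generating function polynomials for Legendrian links}, Geom. Topol. \textbf{5} (2001), 719--760.

\end{thebibliography}

\end{document}
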